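# Sextactic points from one-variable calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thorbergsson and Umehara found the sharp lower bounds for the number of sextactic points on a simple closed curve in the real projective plane. We give a short proof of all these bounds, with no genericity assumptions. It uses elementary properties of the function $(y'')^{-2/3}$ and Segre's theorem on spherical curves. We also prove Segre's theorem, using the fact that a nondecreasing self-map of a closed interval has a fixed point.

## 1. Introduction

Let $\gamma$ be a smooth, regular, simple closed curve in the real projective plane $P^2$. An *inflection point* is a point where the tangent line meets $\gamma$ with multiplicity at least three. At any other point there is a unique nonsingular conic meeting $\gamma$ with multiplicity at least five, the *osculating conic*. The point is *sextactic* if the multiplicity is at least six.

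The curve is *convex* if it lies in some affine chart and bounds a convex domain there. It is *strictly convex* if it also has no inflection points. We assume that $\gamma$ is not a line, since a line has no osculating conics.

**Theorem** ([TU02, Theorems 1.1–1.3 and 5.5]). *Let $s$ and $i$ be the numbers, possibly infinite, of sextactic points and inflection points of $\gamma$.*

- **(a)** *If $\gamma$ is not null-homotopic, then $s\ge3$.*
- **(b)** *If $\gamma$ is strictly convex, then $s\ge6$.*
- **(c)** *If $\gamma$ is convex, then $s\ge2$ and $s+i\ge4$.*
- **(d)** *If $\gamma$ is null-homotopic and not convex, then $s\ge3$ and $s+i\ge6$.*

### Previous proofs

Part (b) is due to Mukhopadhyaya [Mu]. The standard short proof, by Herglotz and Radon [Bl], shows that the derivative of the affine curvature is orthogonal to all quadratic polynomials. A version using Sturm theory is in [GMO].

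Part (a) was conjectured by Bol [Bo]. Fabricius-Bjerre [Fa] treated generic inflection points, where the affine curvature tends to $-\infty$.

The full theorem, with examples showing that it is sharp, is due to Thorbergsson and Umehara [TU02]. They develop a theory of "intrinsic conic systems" with eight axioms and apply it to families of extremal inscribed and circumscribed conics. They also use Möbius's three-inflection theorem, the nesting of osculating conics, and results from [TU99] that place certain arcs and curves in an affine chart.

Umehara [Um] later gave a more elementary proof of (a). I know of no earlier simplification of (c) or (d).

### What is new

The contribution is a short, self-contained proof of the whole theorem. It uses no extremal conics, no axioms and no nesting theorem.

1. Lemma 3 produces the extra sextactic points needed in (c) and (d). We send a supporting line to infinity and use the fact that a positive concave function on $\mathbb R$ is constant.
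2. Lemma 4 proves (b) by sending a tangent line to infinity and applying Rolle's theorem.
3. We work with a projectively invariant sign. This reduces the existence of a sextactic point between two inflection points to a local observation (Lemma 2), and the arc need not lie in one affine chart.
4. Segre's theorem supplies the global input. We prove it by a monotone fixed-point argument.

Several ingredients are borrowed. The equation $((y'')^{-2/3})'''=0$ for conics goes back to Monge and Halphen, and $-\frac12((y'')^{-2/3})''$ is the affine curvature. Lemma 2 is thus a version of Fabricius-Bjerre's idea. I have seen only the abstract and keywords of [Um], which mention affine curvature, so I claim no priority for Lemma 2.

The Rolle count for functions flat at infinity is noted in [GTT, §6] as an analogue of vertex theorems. The bisection argument with inscribed circles goes back to H. Kneser [Kn], and inscribed circles on both sides of a spherical curve are used in [TU99]. That Segre's theorem implies Möbius's is observed in [Gh].

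Apart from calculus and elementary convexity, we use only the Jordan curve theorem and the following standard fact of Tietze and Nakajima [Ti].

**(T)** *A closed, connected, locally convex subset of $\mathbb R^2$ is convex.*

We apply (T) only to regions whose boundary is smooth and has nonnegative curvature toward the region.

## 2. The function $u$

Orient $\gamma$. We assume from now on that $s$ is finite, since otherwise there is nothing to prove.

At a point that is neither an inflection point nor sextactic, $\gamma$ meets its osculating conic with multiplicity exactly five, and so crosses it. The *inside* of a conic is the side that its tangent lines avoid. Put $\sigma=+1$ if $\gamma$ crosses from inside to outside, and $\sigma=-1$ if it crosses from outside to inside. At sextactic points put $\sigma=0$. The sign $\sigma$ does not depend on a chart, and reversing the orientation changes it to $-\sigma$.

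Suppose that in some affine chart an arc of $\gamma$ is a graph $y=f(x)$, with $x$ increasing along $\gamma$ and $f''>0$. We then write
$$u=(f'')^{-2/3}>0 .$$

**Lemma 1.** *In every such chart, $\sigma=\operatorname{sign}u'''$.*

*Proof.* Let $y=g(x)$ be the osculating conic at $x_0$. Solving its equation for $y$ gives $g=L\pm\sqrt P$ or $g=P/L$, with polynomials of degrees $\deg L\le1$ and $\deg P\le2$. Then $g''$ is a constant multiple of $P^{-3/2}$ or of $L^{-3}$. In either case $v=(g'')^{-2/3}$ is a polynomial of degree at most two.

Since $f$ and $g$ have the same 4-jet at $x_0$,
$$u'''(x_0)=(u-v)'''(x_0)=-\tfrac23\,f''(x_0)^{-5/3}\,(f-g)^{(5)}(x_0).$$
So $u'''(x_0)=0$ exactly when the point is sextactic. If $u'''(x_0)>0$, then $f-g$ passes from positive to negative, so $\gamma$ passes from inside the conic to outside. If $u'''(x_0)<0$, the opposite happens. ∎

A *bend* is a connected component of the set of non-inflection points of $\gamma$. If $i\ge1$, every bend is an open arc whose endpoints, which may coincide, are inflection points. By Lemma 1 and continuity, there is a sextactic point between any two points of a bend at which $\sigma$ has opposite signs.

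**Lemma 2.** *Suppose $i\ge1$. Every bend has points with $\sigma=-1$ arbitrarily near its start and points with $\sigma=+1$ arbitrarily near its end. In particular, it contains a sextactic point.*

*Proof.* In a chart around its final endpoint, the last part of the bend is a graph over a bounded interval $[a,b)$, with $f''>0$ there and $f''(b)=0$. Thus $u\to+\infty$ at $b$. If $u'''\le0$ near $b$, then $u''$ is bounded above there, and hence so is $u$, a contradiction. For the start, reverse the orientation. ∎

**Lemma 3.** *Suppose $i\ge1$. Let a bend contain an open arc $E$ that is disjoint from a line $\ell$ and tangent to $\ell$ at both endpoints, which may coincide. Then the bend contains at least three sextactic points.*

*Proof.* Take $\ell$ as the line at infinity. We first show that $E$ is a graph over all of $\mathbb R$.

The arc $E$ is properly embedded in $\mathbb R^2$ and has nonzero curvature. By (T) it bounds an unbounded closed convex region. Such a region contains a ray, and contains the parallel ray from each of its points. Take this direction as the positive $y$-direction. No tangent of $E$ is vertical, because the upward ray from the point of tangency would then lie in $E$. So $E$ is a graph $y=f(x)$ over an open interval, with $f''>0$.

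Suppose this interval had a finite end $c$. The corresponding endpoint of $E$ would be the point at infinity of the vertical lines. The secants through it would converge to the line $x=c$, whereas the tangent there is $\ell$. So the interval is $\mathbb R$.

Since $s$ is finite, $u$ is not constant. A positive nonconstant function on $\mathbb R$ is not concave, so $u''(x_0)>0$ for some $x_0$.

Suppose $u'''\ge0$ on $(x_0,\infty)$. Then $u$ grows at least quadratically, so $f''=O(x^{-3})$ as $x\to+\infty$. The slope $f'$ and intercept $f-xf'$ of the tangent line have derivatives $f''$ and $-xf''$, so both have finite limits. This is impossible, because the tangent lines converge to $\ell$.

Hence $\sigma=-1$ somewhere after $x_0$. Symmetrically, $\sigma=+1$ somewhere before $x_0$. Together with Lemma 2, this gives the signs $-,+,-,+$ in order along the bend. ∎

**Lemma 4.** *If $\gamma$ is strictly convex, then $s\ge6$.*

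*Proof.* We show that for any $p\in\gamma$ there are five sextactic points other than $p$. Applying this again with $p$ sextactic gives six.

Choose coordinates in which the osculating conic at $p$ is $y=x^2$ and $p$ is its point at infinity. The vertical lines are the non-tangent lines through $p$, and each meets $\gamma\setminus\{p\}$ once, transversally. So $\gamma\setminus\{p\}$ is a graph $y=x^2+h(x)$ over $\mathbb R$.

In the chart $(X,Y)=(x/y,1/y)$ around $p$, the conic is $Y=X^2$ and the curve is $Y=X^2+O(X^5)$. Hence $t=1/x=Y/X$ is a smooth parameter on $\gamma$ near $p$, and
$$h=(Y-X^2)/Y^2$$
is a smooth function of $t$ that vanishes at $t=0$. Since $d/dx=-t^2\,d/dt$, the function $h$ and all its derivatives tend to $0$ as $x\to\pm\infty$. The same then holds for
$$w=u-2^{-2/3}=(2+h'')^{-2/3}-2^{-2/3}.$$

By Rolle's theorem, if a function tends to $0$ at $\pm\infty$ and has at least $m\ge 0$ distinct zeros, its derivative has at least $m+1$. So $h''$ has at least two zeros. These are zeros of $w$, so $w'''=u'''$ has at least five. ∎

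## 3. Segre's theorem

Let $\Gamma$ be a smooth, regular, simple closed curve on the unit sphere $S^2$, with geodesic curvature $k$. We say that $k$ *changes sign at most twice* in either of two cases:

- $k$ does not take both signs;
- $\Gamma$ is divided into two arcs, with $k\ge0$ on one and $k\le0$ on the other.

**Proposition 5** (Segre [Se]). *If $k$ changes sign at most twice, then $\Gamma$ lies in a closed hemisphere.*

Let $D$ be one of the two components of $S^2\setminus\Gamma$. A *cap* is an open round disc. A cap contained in $D$ *touches* $\Gamma$ at the points of $\Gamma$ on its boundary. We use the following familiar fact.

**Non-crossing.** *Let $x,y,x',y'$ be distinct points in this cyclic order on $\Gamma$. If one cap in $D$ touches at $x,x'$ and a second cap in $D$ touches at $y,y'$, then the caps coincide.*

To see this, join $x$ to $x'$ by two radii of the first cap, and $y$ to $y'$ by two radii of the second. By the Jordan curve theorem these paths meet. The meeting point has two different nearest points on $\Gamma$. But a point of such a radius, other than the centre, has only one nearest point on $\Gamma$. So the caps have the same centre, and hence the same radius.

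**Lemma 6.** *Suppose $D$ contains no open hemisphere. Let $J\subset\Gamma$ be a closed arc on which the curvature toward $D$ is $\le0$. Then:*

1. *for each $x\in J$, some cap in $D$ touches $\Gamma$ at $x$ and at another point;*
2. *no cap in $D$ touches $J$ at two points.*

*Proof.* By compactness, there is $r<\pi/2$ larger than the radius of every cap in $D$. Use arclength $t$ with $\Gamma(0)=x\in J$. Let $\nu$ be the unit normal at $x$ pointing into $D$. Let $\Delta_x$ be the closed disc of radius $r$ with centre $c=x\cos r+\nu\sin r$.

The function $\psi(t)=\langle c,\Gamma(t)\rangle$ satisfies
$$\psi(0)=\cos r,\qquad \psi'(0)=0,\qquad \psi''(0)\le-\cos r,\qquad |\psi'''|\le\max|\Gamma'''|.$$
So there is $\varepsilon>0$, independent of $x\in J$, such that
$$\Gamma(t)\notin\Delta_x\quad\text{for }0<|t|<\varepsilon. \tag{$*$}$$

(1) Grow a cap tangent to $\Gamma$ at $x$, on the side of $D$, until its closure first meets the compact set $\Gamma\setminus\Gamma((-\varepsilon,\varepsilon))$. By $(*)$ the cap stays in $D$ during this process, as long as its radius is at most $r$. By the choice of $r$, the process therefore stops at a radius less than $r$.

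(2) A cap in $D$ touching at $x\in J$ lies in $\Delta_x$. By $(*)$, two points of $J$ touched by one cap are at least $\varepsilon$ apart along $J$.

Suppose $x,y$ is such a pair, and let $z$ be the midpoint of the subarc $[x,y]\subset J$. By (1), some cap touches at $z$ and at a point $z'\ne z$. If $z'\in[x,y]$, then $z,z'$ is a new such pair. Otherwise the two caps coincide by non-crossing, and $x,z$ is a new such pair. In either case the distance along $J$ is at most half of what it was. Repeating this contradicts the lower bound $\varepsilon$. ∎

*Proof of Proposition 5.* Suppose $\Gamma$ lies in no closed hemisphere. Then neither component $D_+$, $D_-$ of its complement contains an open hemisphere. Measure $k$ toward $D_+$.

If $k$ does not take both signs, then for one of the components Lemma 6 applies to every arc $J$. Its two conclusions then contradict each other.

So $\Gamma=A\cup B$, where $A$ and $B$ are closed arcs meeting only at their endpoints $p,q$, with $k\ge0$ on $A$ and $k\le0$ on $B$. Order both arcs from $p$ to $q$.

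By Lemma 6, for each $b\in B$ we can choose a cap in $D_+$ touching at $b$ and at a point $F(b)\in A\setminus B$. The map $F:B\to A$ is nondecreasing. Indeed, if $b<b'$ and $F(b)>F(b')$, then $b,b',F(b),F(b')$ are in cyclic order. By non-crossing, one cap would then touch $B$ twice.

In the same way, caps in $D_-$ give a nondecreasing map $G:A\to B$, with values in $B\setminus A$.

The nondecreasing map $\varphi=F\circ G:A\to A$ has a fixed point, by the Knaster–Tarski argument. Namely, let $a=\sup\{t\in A:\varphi(t)\ge t\}$. Monotonicity gives $\varphi(a)\ge a$. It then gives $\varphi(\varphi(a))\ge\varphi(a)$, so $\varphi(a)\le a$.

Put $b=G(a)$, so that $b\ne a$ and $F(b)=a$. A cap in $D_+$ and a cap in $D_-$ both touch at $a$ and $b$. Both have radius less than $\pi/2$, so both contain the midpoint of the shortest arc from $a$ to $b$. This contradicts $D_+\cap D_-=\emptyset$. ∎

## 4. Proof of the Theorem

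Part (b) is Lemma 4. For the other parts, let $n\ge1$ be the number of bends. If $i=0$, then $n=1$. If $i\ge1$, then $i\ge n$, and $s\ge n$ by Lemma 2. So $n\ge3$ gives $s\ge3$ and $s+i\ge6$, and we may assume that
$$n\le2 .$$

### Part (a)

The preimage of $\gamma$ in $S^2$ is one simple closed curve $\Gamma$, with an arclength parametrization satisfying $\Gamma(t+T)=-\Gamma(t)$. Its curvature $k=\det(\Gamma,\Gamma',\Gamma'')$ vanishes exactly over the inflection points, and $k(t+T)=-k(t)$.

The signs of $k$ on the successive bends of $\Gamma$ are therefore $(e,-e)$ or $(e_1,e_2,-e_1,-e_2)$. In either case $k$ changes sign only twice, so $\Gamma$ lies in a closed hemisphere. Since $\Gamma=-\Gamma$, it is the bounding great circle. Then $\gamma$ is a line, which we excluded. So $n\le2$ does not occur.

### Part (c)

If $i=0$, use (b). If $n=2$, then $s\ge2$ and $i\ge2$.

In the remaining case $n=1$ and $i\ge1$. The inflection points form a connected set, which is a point or a segment of a tangent line $\ell$. By convexity $\ell\cap\gamma$ is also a point or a segment, so it is exactly this set. Lemma 3 applies with $E$ the whole bend. It gives $s\ge3$, and so $s+i\ge4$.

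### Part (d)

The curve lifts homeomorphically to a simple closed curve $\Gamma\subset S^2$ with no pair of antipodal points. We identify open hemispheres with affine planes by central projection, which preserves lines and the sign of curvature.

**Step 1.** *There is a closed hemisphere $H\supset\Gamma$ such that $\Gamma\cap\partial H$ is disconnected.*

Since $n\le2$, Proposition 5 gives a nonzero linear function $\lambda$ with $\lambda\ge0$ on $\Gamma$. If $\Gamma\cap\{\lambda=0\}$ is disconnected, we are done. Otherwise this set is empty, a point, or an arc shorter than $\pi$. Some linear function $\mu$ is then positive on it, and $\lambda+\delta\mu>0$ on $\Gamma$ for small $\delta>0$.

Thus $\gamma$ lies in an affine plane. As it is not convex, some point of the boundary of its convex hull is not on $\gamma$. This point lies between two points of $\gamma$ on a supporting line. That line defines $H$.

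**Step 2.** *The curvature takes both signs.*

Let $D$ be the component of $S^2\setminus\Gamma$ contained in $H$, and measure $k$ toward $D$. Call the components of $\Gamma\setminus\partial H$ *excursions*. There are at least two, and each is tangent to $\partial H$ at both ends.

Each excursion has points with $k>0$ arbitrarily near both ends. Indeed, take a chart around an end in which $H$ is the upper half-plane and the end is the origin. There $\Gamma$ is a graph with $f(0)=f'(0)=0$, and $D$ lies above it. Since $f>0$ along the excursion, $f''$ is positive at points of the excursion arbitrarily near $0$.

Suppose $k\ge0$ everywhere. By (T), $\overline D\cap\operatorname{int}H$ is convex. Taking limits, $\overline D$ contains the shortest arc between any two points of $\Gamma$, since no two are antipodal. Then $\Gamma\cap\partial H=\overline D\cap\partial H$ is connected, contrary to Step 1.

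**Step 3.** *Counting.*

Since $n\le2$, there is exactly one bend $P$ with $k>0$ and one with $k<0$. The set $\Gamma\setminus P$ is connected. If it meets an excursion, it is contained in that excursion, because the excursion has points of $P$ arbitrarily near both ends. So at least one excursion lies in $P$.

By Lemma 3, $P$ contains three sextactic points. By Lemma 2, the other bend contains one. Hence $s\ge4$ and $s+i\ge6$. This completes the proof of the Theorem. ∎

## 5. Two complements

The same arguments give two further statements of [TU02]. Neither is needed above.

**A null-homotopic curve that meets every line has $s\ge4$** ([TU02, Proposition 5.3]). By Lemma 2 it suffices to show that $n\ge4$. Suppose $n\le3$. Then $k$ changes sign at most twice, so $\Gamma$ lies in a closed hemisphere $H$. It lies in no open hemisphere. By the argument of Step 1, it therefore meets the boundary of every closed hemisphere containing it in a disconnected set.

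Each excursion has points with $k>0$ near both ends, so at most one has a point with $k<0$. By (T), any other excursion bounds a convex region of $\operatorname{int}H$ containing $D$. Take a point of that excursion with $k>0$. The tangent great circle there supports the closure of the region and meets it only at that point. So it supports $\Gamma$ and meets $\Gamma$ in a single point, a contradiction.

**Curves of class $C^4$.** For these curves, [TU02] calls a non-inflection point sextactic if the osculating conic does not cross the curve there. The Theorem holds with this definition too. Assume that there are finitely many such points, and define $\sigma$ at the other non-inflection points by the direction of crossing.

In the proof of Lemma 1, $v$ is the quadratic Taylor polynomial of $u$ at $x_0$. So if $u''\ge u''(x_0)$ on a one-sided neighbourhood of $x_0$, then $u\ge v$ and $f\le g$ there. The same holds with all inequalities reversed. Hence every local extremum of $u''$ is sextactic. Between sextactic points, $u''$ is therefore strictly monotone, increasing where $\sigma=+1$ and decreasing where $\sigma=-1$. This is all that Lemmas 2 and 3 use.

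In Lemma 4 we now have $Y=X^2+o(X^4)$, which still gives $h\to0$. Near $\pm\infty$ the function $u''$ is monotone, so $u'$, $u$, $h''$ and $h'$ are eventually monotone too. If a function has a finite limit at infinity and an eventually monotone derivative, that derivative tends to $0$. It follows successively that $h',h'',w,w',w''$ tend to $0$. Rolle's theorem gives four zeros of $w''=u''$, and hence five local extrema. Sections 3 and 4 are unchanged.
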